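\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{The Normed Spaces That Admit Optimal Strategyproof Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite-dimensional normed spaces in which a strategyproof (SP) mechanism can place one facility so as to minimize the sum of the agents' distances, for every number of agents.
They are exactly the $\ell_1$-sums of spaces from three families: the spaces $\ell_\infty^m$, the sum-zero hyperplanes of $\ell_1^{m+1}$, and the tropical spaces, whose norm is the largest coordinate minus the smallest.
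In these spaces, the lexicographically smallest optimum is SP.
In every other space, even randomized SP mechanisms have approximation ratio bounded away from $1$ for all large populations.
Neither anonymity nor continuity is assumed.
We then show that the tropical plane is also exceptional for two facilities.
It admits a deterministic SP $3$-approximation for three agents, whereas Lin [2026] proved that no finite ratio is possible for three agents in $\ell_p^2$ with $1<p<\infty$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In strategic facility location, agents report where they are, and a mechanism places public facilities without using payments~\cite{moulin,pt}.
On the line, one facility can be placed perfectly: the median minimizes the total distance, and no agent gains by lying.
In the Euclidean plane this fails, because the geometric median is manipulable~\cite{kimroush,elmhamdi}.
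Much of the multidimensional literature measures the resulting loss.
Goel and Hann-Caruthers~\cite{goelhc} and Gravin and Jia~\cite{gravinjia} determined approximation ratios of the coordinate-wise median.
Lin~\cite{lin} proved its optimality among deterministic strategyproof mechanisms in the Euclidean plane, and Jia~\cite{jia} did so in all Euclidean spaces for anonymous mechanisms and in the large-population limit.

For a few norms, there is no loss at all.
In $\ell_1^d$, the problem splits into $d$ problems on a line.
In budget aggregation, where $\ell_1$ distances are measured between vectors with a fixed sum, the problem does not split, yet the utilitarian rule is strategyproof under suitable tie-breaking~\cite{lnp,knapsack,freeman}.
Lin~\cite{lin} recently added $\ell_\infty^d$ to this list.
These examples have separate proofs, and they leave open the basic question behind them.
For which norms is truthfulness compatible with optimality?

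The role of the norm is also unsettled for two facilities.
On the line, deterministic strategyproof mechanisms achieve a finite approximation ratio~\cite{pt,ft}.
Lin~\cite{lin} proved that they cannot do so in $\ell_p^2$ for $1<p<\infty$, already with three agents.
He asked whether a finite ratio is achievable in multidimensional normed spaces and how this depends on the norm.

\subsection{Our Contributions}

We answer the first question completely and give a positive example for the second.
Besides $\ell_\infty^m$, the answer involves the \emph{budget spaces} and the \emph{tropical spaces}
\[
    B^m=\Bigl(\bigl\{x\in\R^{m+1}:\textstyle\sum_rx_r=0\bigr\},\ \|x\|_1\Bigr),
    \qquad
    T^m=\Bigl(\R^{m+1}/\R\one,\ \max_rx_r-\min_rx_r\Bigr).
\]

\begin{itemize}
    \item \textbf{Classification of the norms with optimal SP mechanisms.}
    A finite-dimensional normed space has an optimal SP single-facility mechanism for every $n$ if and only if it is an $\ell_1$-sum of spaces $\ell_\infty^m$, $B^m$, and $T^m$ (Theorem~\ref{thm:classification}).
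    One deterministic anonymous rule works in all these spaces.
    Up to linear maps, the possible unit balls in the plane are the square and the regular hexagon.
    In dimension three, they are the cube, the octahedron, the cuboctahedron, the rhombic dodecahedron, and the hexagonal bipyramid.
    To our knowledge, the tropical spaces of dimension at least three are new positive examples.

    \item \textbf{A gap for every other norm.}
    For each space outside this list, there is $\gamma>0$ such that no randomized SP mechanism is a $(1+\gamma)$-approximation once $n$ is large.
    Thus randomization, unequal treatment of agents, and large populations do not enlarge the list.
    The proof translates the incentive constraints into a condition on the dual unit ball, which we call the three-level property.
    We then classify the convex bodies with this property.

    \item \textbf{A finite ratio for two facilities in a normed plane.}
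    In $T^2$, the plane with the regular hexagonal norm, we give a deterministic SP $3$-approximation for three agents and two facilities (Theorem~\ref{thm:hexagon}).
    Hence Lin's impossibility theorem does not extend to all norms.
    We know of no earlier deterministic SP mechanism with a finite ratio for $n>k\ge2$ in a normed space of dimension at least two.
\end{itemize}

\subsection{Related Work}

\paragraph{Single-Facility Location.}
The closest earlier results are the optimal SP mechanisms for $\ell_\infty^d$~\cite{lin} and for budget aggregation on the simplex~\cite{lnp,knapsack,freeman}.
Our proof of the positive direction follows Lin's idea of moving the truthful and manipulated outputs towards each other.
The new ingredients are the criterion that makes this possible, its necessity, and the classification.
El-Mhamdi et al.~\cite{elmhamdi} quantified the manipulability of the Euclidean geometric median.
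Characterizations of SP rules in a given geometry are known for networks~\cite{schummervohra} and median spaces~\cite{nehringpuppe}, and under group strategyproofness for strictly convex spaces~\cite{tang}.
Tropical medians have been studied without incentive constraints~\cite{linyoshida}.

\paragraph{Multiple-Facility Location.}
Procaccia and Tennenholtz~\cite{pt} analyzed the rule that opens two facilities at the extreme reports on a line.
Lu et al.~\cite{lu} gave a deterministic mechanism on the circle that serves a dictator exactly and may place the second facility beyond the agents who use it.
Our hexagonal mechanism uses both of these ideas.
Fotakis and Tzamos~\cite{ft} ruled out a finite ratio for three agents and two facilities on a star with three rays.

\section{Preliminaries}\label{sec:preliminaries}

Throughout, $X$ is a real normed space of finite dimension $d\ge1$.
A profile is a tuple $\mathbf{x}=(x_1,\ldots,x_n)\in X^n$.
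A deterministic $k$-facility mechanism assigns to each profile a nonempty set $Y\subseteq X$ with $|Y|\le k$.
Agent $i$ pays $\dist(x_i,Y)$, the social cost $\SC(\mathbf{x},Y)$ is the sum of these costs, and $\OPT_k(\mathbf{x})$ is its minimum over $Y$.
A randomized mechanism outputs a distribution, and costs are then expectations.
A mechanism is a $\rho$-approximation if its social cost never exceeds $\rho\OPT_k(\mathbf{x})$, and it is \emph{optimal} if this holds with $\rho=1$.
It is \emph{strategyproof} (SP) if changing one report never lowers that agent's cost at her true location.
It is \emph{anonymous} if its output does not depend on the order of the reports.

Agents at a common location cannot gain from a joint misreport under an SP mechanism~\cite{lu}.
This follows by changing their reports one at a time, and it holds for randomized mechanisms as well.

Let $P\subseteq X^*$ be the dual unit ball, so that $P=-P$ and $\|v\|=\max_{\xi\in P}\xi(v)$.
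The subdifferential of the norm at $v$ is the face of $P$ on which this maximum is attained.
The $\ell_1$-sum of two spaces has norm $\|(x,x')\|=\|x\|+\|x'\|$, and its dual ball is the product of their dual balls.
We write $\one_S$ for the indicator vector of $S$ and $\one_i$ for $\one_{\{i\}}$.
The three families have the following dual balls.
\begin{itemize}
    \item For $\ell_\infty^m$, it is the \emph{cross-polytope} $\conv\{\pm\one_i:1\le i\le m\}$.
    \item For $T^m$, it is the \emph{root polytope} $\conv\{\one_i-\one_j:0\le i,j\le m\}$.
    \item For $B^m$, it is the \emph{zonotope} $\sum_{i=0}^m[-g_i,g_i]$, where the coordinate functionals $g_0,\ldots,g_m$ span the dual space and sum to zero.
\end{itemize}

Suppose that $P$ is a polytope.
An \emph{edge vector} is the difference of two adjacent vertices of $P$, in either order.
A \emph{flat} is a subspace of $X$ that is the common kernel of some set of edge vectors.
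A nonzero vector is \emph{elementary} if it spans a flat, that is, if $d-1$ linearly independent edge vectors vanish on it.
We say that $X$ has the \emph{three-level property} if $P$ is a polytope and
\begin{equation}\label{eq:three-level}
    \xi(v)\in\{-\|v\|,\,0,\,\|v\|\}
    \qquad\text{for every vertex $\xi$ of $P$ and every elementary $v$.}
\end{equation}
In words, when the facility moves in an elementary direction, each agent's cost either stays constant or changes at full speed.

\section{Single-Facility Location}\label{sec:single-facility}

Fix any linear coordinates on $X$.
The social-cost minimizers of a profile form a nonempty compact set.
As in~\cite{lin}, let $f_{\mathrm{lex}}$ select its lexicographically smallest point.
This mechanism is deterministic, anonymous, and optimal.

\begin{theorem}\label{thm:classification}
For a finite-dimensional normed space $X$, the following are equivalent.
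\begin{enumerate}
    \item[(a)] $X$ is linearly isometric to an $\ell_1$-sum of spaces of the forms $\ell_\infty^m$, $B^m$, and $T^m$.
    \item[(b)] $X$ has the three-level property.
    \item[(c)] The mechanism $f_{\mathrm{lex}}$ is SP for every $n$.
    \item[(d)] For every $\gamma>0$, there are arbitrarily large $n$ for which some randomized SP single-facility mechanism is a $(1+\gamma)$-approximation.
\end{enumerate}
\end{theorem}

Clearly (c) implies (d).
We prove that (d) implies (b) in Section~\ref{sec:lower}, that (a) implies (b) and (b) implies (c) in Section~\ref{sec:exact}, and that (b) implies (a) in Section~\ref{sec:polytopes}.

\subsection{Lower Bounds in General Normed Spaces}\label{sec:lower}

A \emph{weighted cost} is a finite sum $F(y)=\sum_jw_j\|x_j-y\|$ with positive real weights.
Suppose that its minimizers form a segment.
A small additional group can then move the optimum along this segment.
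If the group has only a mild preference for one direction, it gains by claiming a strong one.

\begin{lemma}\label{lem:segment}
Assume (d).
If the minimizers of a weighted cost form a nondegenerate segment parallel to a unit vector $v$, then $\xi(v)\in\{-1,0,1\}$ for every exposed point $\xi$ of $P$.
\end{lemma}
\begin{proof}
After translating and scaling the locations, the weighted cost $F$ has minimizer set $[0,v]$.
Suppose the conclusion fails.
Since $P=-P$, there are an exposed point $\xi$ and a number $\kappa$ with $0<\xi(v)<\kappa<1$.
Let $p$ expose $\xi$, and put $a=Lp$.
The subdifferential of the norm at $p$ is $\{\xi\}$ and is upper semicontinuous.
For large $L$, all slopes of $t\mapsto\|a-tv\|$ on $[0,1]$ therefore lie in $(-\kappa,0)$.
Fix such an $L$, and define $\eta>0$ by $4\eta=\|a\|-\|a-v\|$.

For $z\in\{a,v\}$, consider the weighted cost
\[
    G_z(y)=F(y)+\varepsilon\bigl(\kappa\|y\|+\|z-y\|\bigr).
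\]
On $[0,v]$, the expression in parentheses has a unique minimizer $y_z$, namely $y_a=0$ and $y_v=v$.
As $\varepsilon\downarrow0$, the minimizers of $G_z$ stay bounded, and each of their limit points lies in $[0,v]$ and minimizes this expression there.
Fix $\varepsilon>0$ so that all minimizers of $G_z$ are at distance less than $\eta$ from $y_z$, for both $z$.
On $\{\|y-y_z\|\ge\eta\}$, the ratio $(G_z(y)-\min G_z)/\|y-y_z\|$ is continuous and positive, with a positive limit at infinity.
Hence there is $c>0$ such that
\begin{equation}\label{eq:growth}
    \|y-y_z\|\le\eta+\frac{G_z(y)-\min G_z}{c}\qquad(y\in X,\ z\in\{a,v\}).
\end{equation}

Choose $\gamma>0$ with $((1+\gamma)^2-1)\min G_z<c\eta$ for both $z$.
For every sufficiently large $n$, we can split the agents into groups, one for each term of $G_z$, whose sizes are proportional to the weights up to a factor $1+\gamma$.
On the two resulting profiles, the output $y$ of a $(1+\gamma)$-approximation satisfies $\E G_z(y)\le(1+\gamma)^2\min G_z$.
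By~\eqref{eq:growth}, $\E\|y-y_z\|<2\eta$.
The group located at $a$ thus pays more than $\|a\|-2\eta$ when truthful, and less than $\|a-v\|+2\eta=\|a\|-2\eta$ when it reports $v$.
So the mechanism is not SP, contradicting (d).
\end{proof}

\begin{lemma}\label{lem:necessity}
Condition (d) implies the three-level property.
\end{lemma}
\begin{proof}
Let $v$ be an extreme point of the unit ball of $X$.
If $\|y\|+\|v-y\|=1$ and $y\notin\{0,v\}$, then $v$ is a proper convex combination of $y/\|y\|$ and $(v-y)/\|v-y\|$, so $y\in[0,v]$.
Thus the minimizer set for two agents at $0$ and $v$ is $[0,v]$, and Lemma~\ref{lem:segment} applies to $v$.
Since the extreme points contain a basis, $P$ has at most $3^d$ exposed points.
A compact convex set is the closed convex hull of its exposed points~\cite[Section 18]{rockafellar}, so $P$ is a polytope.

Now let $v$ be an elementary unit vector, annihilated by independent edge vectors $e_1,\ldots,e_{d-1}$.
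We may assume $d\ge2$.
Let $\mu_j$ be the midpoint of an edge with vector $e_j$, and let $p_j$ expose that edge.
For each vertex $\xi$, let $p_\xi$ expose $\xi$.
Since $0$ is interior to $P$, we can write $-\sum_j\mu_j=\sum_\xi w_\xi\xi$ with $w_\xi\ge0$.
Near zero, the weighted cost $F(y)=\sum_j\|p_j+y\|+\sum_\xi w_\xi\|p_\xi+y\|$ satisfies
\[
    F(y)-F(0)=\sum_j\Bigl(\mu_j(y)+\tfrac12|e_j(y)|\Bigr)+\sum_\xi w_\xi\xi(y)=\tfrac12\sum_j|e_j(y)|.
\]
Its compact convex minimizer set agrees with $\R v$ near zero, so it is a nondegenerate segment parallel to $v$.
Lemma~\ref{lem:segment} gives~\eqref{eq:three-level}.
\end{proof}

\subsection{Exact Optimization in Three-Level Spaces}\label{sec:exact}

We begin with an exchange inequality that holds for every polyhedral norm.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $P$ be a polytope, and suppose that $e(u)e(w)\ge0$ for every edge vector $e$.
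Then
\[
    \|p+u\|+\|p+w\|\le\|p\|+\|p+u+w\|\qquad(p\in X).
\]
\end{lemma}
\begin{proof}
For almost every $q$, the segment from $q$ to $q+u$ starts and ends inside maximal cones of the normal fan of $P$, and passes between such cones only by crossing walls transversally at relative interior points.
At each crossing, the gradient of the norm jumps by an edge vector $e$ with $e(u)>0$, and hence $e(w)\ge0$.
The Lipschitz function $q\mapsto\|q+u\|-\|q\|$ therefore has nonnegative derivative in direction $w$ almost everywhere.
So its value at $p+w$ is at least its value at $p$.
\end{proof}

The last step of the next proof is the tie-breaking argument used for $\ell_\infty^d$ in~\cite{lin}.

\begin{lemma}\label{lem:sufficiency}
If $X$ has the three-level property, then $f_{\mathrm{lex}}$ is SP for every $n$.
\end{lemma}
\begin{proof}
Suppose that an agent at $a$ changes the output from $y$ to $z$ by reporting $a'$, and that $\|z-a\|<\|y-a\|$.
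Let $C$ be the cone of all $u$ such that $e(u)\ge0$ for every edge vector $e$ with $e(z-y)\ge0$.
Any two vectors of $C$ satisfy the hypothesis of Lemma~\ref{lem:exchange}.
The edge vectors span $X^*$, so $C$ is pointed, and its extreme rays are elementary.
Write $z-y=u_1+\cdots+u_m$ with elementary $u_j\in C$.
Repeated use of Lemma~\ref{lem:exchange} gives
\[
    \sum_{j=1}^m\bigl(\|y+u_j-a\|-\|y-a\|\bigr)\le\|z-a\|-\|y-a\|<0.
\]
For some $j$, the convex function $t\mapsto\|y+tu_j-a\|$ thus has a negative right slope at zero.
This slope is $\xi(u_j)$ for a vertex $\xi$, so it equals $-\|u_j\|$ by~\eqref{eq:three-level}.
Put $w=\varepsilon u_j$ with $0<\varepsilon\le1$ small.
Then
\[
    \|y+w-a\|=\|y-a\|-\|w\|,\qquad \|z-w-a'\|\le\|z-a'\|+\|w\|.
\]
Both $w$ and $z-y-w$ lie in $C$.
For every other report $x$, Lemma~\ref{lem:exchange} with $p=y-x$ gives
\[
    \|y+w-x\|+\|z-w-x\|\le\|y-x\|+\|z-x\|.
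\]
Adding these relations shows that replacing $y$ by $y+w$ on the truthful profile, and $z$ by $z-w$ on the manipulated profile, does not increase the sum of the two social costs.
Hence both new points are optimal for their profiles.
One of $w$ and $-w$ is lexicographically negative, which contradicts the choice of $y$ or of $z$.
\end{proof}

\begin{lemma}\label{lem:examples}
The spaces $\ell_\infty^m$, $B^m$, and $T^m$ have the three-level property.
An $\ell_1$-sum of two spaces has this property if and only if both summands do.
\end{lemma}
\begin{proof}
Dimension one is trivial, so let $m\ge2$.
In $\ell_\infty^m$, edge vectors impose equations $v_i=\pm v_j$.
Rescaling all coordinates of a given absolute value preserves these equations.
Hence all nonzero coordinates of an elementary vector have the same absolute value, which is~\eqref{eq:three-level}.

In $T^m$, the face exposed by $x\ne0$ is a product of two simplices, indexed by the largest and the smallest coordinates of $x$.
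Edge vectors therefore impose equations $v_i=v_j$.
The coordinates of an elementary vector take exactly two values, so each $v_i-v_j$ belongs to $\{0,\pm\|v\|\}$.

In $B^m$, edge vectors impose equations $v_i=0$.
Elementary vectors are multiples of $\one_i-\one_j$, which has norm $2$.
Each vertex $\sum_r\pm g_r$ takes a value in $\{0,\pm2\}$ on this vector.

Finally, the edge vectors of a product of polytopes are those of its factors.
Any $d-1$ independent ones span one factor completely.
Thus the elementary vectors of an $\ell_1$-sum are exactly those of its summands.
\end{proof}

\subsection{Classification of Three-Level Spaces}\label{sec:polytopes}

A finite family of nonzero vectors is \emph{connected} if its span cannot be written as a direct sum of two nonzero subspaces whose union contains the family.
We use the following known facts.
\begin{enumerate}
    \item[(F1)] Every family splits into connected components whose spans form a direct sum. A connected family stays connected when a nonzero vector of its span is added. Any two members of a connected family lie outside a common hyperplane of its span that is spanned by members. This is matroid connectivity, stated for cocircuits~\cite[Chapter 4]{oxley}.
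    \item[(F2)] If a monotone Boolean function depends on all its variables, and each minterm meets each maxterm in exactly one variable, then it has an AND--OR formula in which every variable occurs once~\cite{gurvich,klnsw}. Here minterms are the minimal true sets, and maxterms are the minimal sets meeting every minterm.
    \item[(F3)] A simple polytope with vertices in $\{0,1\}^N$ is a product of simplices~\cite{kaibelwolff}.
    \item[(F4)] A polytope whose two-dimensional faces are all centrally symmetric is a zonotope, that is, a Minkowski sum of segments~\cite[Section 7.3]{ziegler}.
\end{enumerate}

Until the final proof of this subsection, assume that $X$ has the three-level property, that $d\ge2$, and that the edge vectors are connected.
A \emph{facet normal} is a unit vector that exposes a facet of $P$.
Two facet normals are \emph{adjacent} if their facets share a ridge, that is, a face of dimension $d-2$.
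The normals of the facets containing a given face span a flat.
We first study ridges, then the edges at a vertex, and then the whole polytope.

\begin{lemma}\label{lem:ridge}
For any adjacent facet normals $v,w$, some edge vector is nonzero on both.
Moreover, there is $c\in\{1,2\}$ such that $w$ takes exactly the values $1$ and $1-c$ on the vertices of the facet of $v$, and $v$ takes exactly these values on the vertices of the facet of $w$.
\end{lemma}
\begin{proof}
Let $K$ be the annihilator of $v$ and $w$, which is spanned by the edge vectors of the ridge.
Suppose that no edge vector is nonzero on both.
After rescaling, the edge vectors outside $K$ form two nonempty sets $A$ and $B$, with $a(v)=1$, $a(w)=0$ for $a\in A$ and $b(v)=0$, $b(w)=1$ for $b\in B$.
Differences within $A$ and within $B$ lie in $K$.
Decompose $K$ as the direct sum of the spans of the connected components of the edge vectors in $K$.

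Some summand contains a nonzero part of a difference $a-a'$ and also of a difference $b-b'$.
Otherwise we could group the summands as $K=K_A\oplus K_B$ so that every edge vector lies in $K_A+\R a$ or in $K_B+\R b$, contradicting connectivity.
Add these two parts to that component and apply (F1).
We obtain $u\in X$ that annihilates a hyperplane of $K$ spanned by edge vectors, with $(a-a')(u)\ne0$ and $(b-b')(u)\ne0$.
Adding multiples of $v$ and $w$, we arrange that $a(u)=b(u)=0$.
Since $u$ is nonconstant on the ridge, we may scale it to take values $\alpha$ and $\alpha+1$ at two vertices of the ridge.

Put $s=-a'(u)\ne0$ and $t=-b'(u)\ne0$.
The four vectors
\[
    u,\qquad u+sv,\qquad u+tw,\qquad u+sv+tw
\]
are elementary: each is annihilated by the hyperplane of $K$, by one of $a,a'$, and by one of $b,b'$.
On the ridge, they differ from $u$ by the shifts $0,s,t,s+t$.
By~\eqref{eq:three-level}, each shift moves $\alpha$ to $0$, $-\frac12$, or $-1$, and the norm of the vector is then $1$, $\frac12$, or $1$, respectively.
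So two shifts coincide, which means $s=\pm t$, and the repeated shift is the middle one.
Hence $\|u\|+\|u+sv+tw\|$ and $\|u+sv\|+\|u+tw\|$ equal $1$ and $2$ in some order.
But these sums are equal, by Lemma~\ref{lem:exchange} applied to $(sv,tw)$ at $u$ and to $(sv,-tw)$ at $u+tw$.
This contradiction proves the first assertion.

It follows that $v+\beta w$ is elementary for some $\beta\ne0$.
If $w$ took all the values $1,0,-1$ on the vertices of the facet of $v$, this vector would take the three values $1+\beta,1,1-\beta$, whose middle value is not zero.
So $w$ takes exactly two values there.
They are $\pm1$ if and only if some vertex $\xi$ has $(\xi(v),\xi(w))=(1,-1)$.
Since $P=-P$, this condition is symmetric in $v$ and $w$.
\end{proof}

Call $c$ the \emph{height} of the ridge.
If $d=2$, use $(\xi(v),\xi(w))$ as coordinates.
Height $2$ makes $P$ a square, whose edge vectors are disconnected.
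Height $1$ makes $P$ the hexagon with vertices $\pm(1,1),\pm(1,0),\pm(0,1)$, so $X\cong T^2$.

From now on, let $d\ge3$.
By Lemma~\ref{lem:ridge}, the inequalities defining a facet within its hyperplane each take two values on its vertices.
Every facet is therefore affinely equivalent to a polytope with $0/1$ vertices.
In particular, every two-dimensional face of $P$ is a triangle or a parallelogram.

Fix a vertex $\xi$.
The \emph{edges at $\xi$} are the vectors $\xi-\eta$, where $\eta$ is a neighbor of $\xi$.
They form a set $F$ spanning $X^*$.
The facet normals at $\xi$ are the vertices of the $(d-1)$-dimensional polytope $Q=\{v:\xi(v)=\|v\|=1\}$.
The \emph{cut} of such a normal $v$ is $\{f\in F:f(v)\ne0\}$.

\begin{lemma}[Branches]\label{lem:branches}
The set $F$ has a partition into \emph{branches} $F_1,\ldots,F_r$, with heights $c_1,\ldots,c_r\in\{1,2\}$, such that the following hold.
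\begin{enumerate}
    \item[(i)] The cuts are exactly the sets containing one edge from each branch, and $f(v)=c_i$ when $f\in F_i$ is in the cut of $v$. Thus $Q$ is a product of simplices, $|F|-r=d-1$, and $\sum_{f\in F_i}f=c_i\xi$.
    \item[(ii)] If $r\ge2$, every branch has at least two edges, and any two edges from different branches span a two-dimensional face of $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $d-1$ independent members of $F$ vanish on $v$ and $\xi(v)=1$, then $\|v\|=1$ by~\eqref{eq:three-level}.
So $v$ is a facet normal at $\xi$, and $f(v)\in\{0,1,2\}$ for all $f\in F$.
The cuts are therefore the complements in $F$ of the hyperplanes that are spanned by members of $F$ and avoid $\xi$.
In particular, no cut contains another.

We first show that each $f\in F$ has a single nonzero value $c_f$ on the vertices of $Q$.
Suppose that $f(v)$ and $f(w)$ are positive and different for adjacent $v,w$.
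The vector $f(w)v-f(v)w$ is annihilated by $d-1$ independent members of $F$ but not by $\xi$, so it is a multiple of a facet normal at $\xi$.
Yet members of $F$ take both signs on it, because the two cuts are incomparable.
This is impossible.
Every vertex of $Q$ that does not maximize $f$ has a neighbor with a larger value, so all nonzero values equal the maximum.

Consider the monotone Boolean function that is true on $S\subseteq F$ when $\xi\in\spn S$.
A maximal false set spans a hyperplane avoiding $\xi$, so the maxterms are the cuts.
Every edge lies in some cut.
Let $T$ be a minterm, and write $\xi=\sum_{f\in T}\lambda_ff$.
Extend $T$ to a basis within $F$ and delete $f\in T$.
This gives a cut that meets $T$ only in $f$, so $\lambda_f=1/c_f$.
Evaluating $\xi=\sum_{f\in T}f/c_f$ on an arbitrary facet normal at $\xi$ shows that every cut meets $T$ exactly once.

By (F2), the function is described by a rooted tree with leaf set $F$, whose internal nodes alternate between AND and OR and have at least two children.
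A cut of an AND node is a cut of one of its children.
A cut of an OR node is a union of one cut from each child.
In the coordinates $f/c_f$, the vertices of $Q$ are the indicator vectors of the cuts.
Hence $Q$ is built by taking joins at AND nodes and products at OR nodes.

For distinct $f,g\in F$, some cut contains $f$ and avoids $g$, since the edge $g$ is an intersection of facets.
Consequently, no leaf $g$ is a child of an OR node: otherwise every cut containing a leaf below another child would contain $g$.
Now let $g,h$ lie below different children of an OR node, and let $f$ be a third edge.
By symmetry, assume that $f$ is not below the child containing $h$.
Take a cut containing $f$ and avoiding $g$.
If it contains $h$, replace its part in that child, an AND node, by a cut avoiding $h$.
So some facet contains the edges $g,h$ but not $f$.
Thus $g$ and $h$ span a two-dimensional face.

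The main point is that no AND node has an OR child.
Suppose that $O$ is such a child, and take two children of $O$.
In the first, choose cuts of two different children, containing edges $g_1$ and $g_2$, respectively.
In the second, choose $h_1$ and $h_2$ in the same way.
Fixing all remaining choices gives four facet normals $v_{ij}$, where the cut of $v_{ij}$ contains $g_i$ and $h_j$.
Replace the cut of $O$ by a cut of a sibling of $O$, containing an edge $f$, to obtain a fifth normal $w$.
These five normals form a face of $Q$, a pyramid with apex $w$ over a parallelogram.

The facet of $w$ contains the edges $g_i,h_j$, and the facet of $v_{ij}$ contains $f$.
Lemma~\ref{lem:ridge} therefore gives $c_f=c_{g_i}=c_{h_j}=:c$.
If $g_i,h_j$ spanned a parallelogram, $v_{ij}$ would take three values on the facet of $w$.
So they span a triangle, and $g_i-h_j$ is an edge vector.
The pyramid spans a four-dimensional flat.
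On it, use the coordinates $\frac1c(g_1,g_2,h_1,h_2,f)$, whose only relation is $g_1+g_2=h_1+h_2$.
There $\xi=(g_1+g_2+f)/c$, $w=(0,0,0,0,1)$, and $v_{11}=u_0+u_1+u_2$, where
\[
    u_0=\bigl(\tfrac12,\tfrac12,\tfrac12,\tfrac12,0\bigr),\qquad
    u_1=\bigl(\tfrac12,-\tfrac12,0,0,0\bigr),\qquad
    u_2=\bigl(0,0,\tfrac12,-\tfrac12,0\bigr).
\]
The planes $\spn\{u_i,w\}$ are flats, cut out by $g_1=h_1=h_2$, by $h_1=h_2=0$, and by $g_1=g_2=0$, respectively.
Adding $f=0$ shows that $u_0$ is elementary.
The vertices $\xi$ and $\xi-g_1$ take the values $1$ and $1-c/2$ on $u_0$, so $c=2$.

If an edge vector were nonzero on both $u_i$ and $w$, then $u_i+\beta w$ would be elementary for some $\beta\ne0$.
For $i=1$, the vertices $\xi-g_1,\xi,\xi-g_2$ take the values $\beta-1,\beta,\beta+1$ on this vector, contradicting~\eqref{eq:three-level}.
The case $i=2$ is symmetric.
For $i=0$, the vertices $\xi-g_1,\xi,\xi-f$ take the values $\beta,1+\beta,1-\beta$.
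Their absolute values include both $|\beta|$ and $1+|\beta|$, again contradicting~\eqref{eq:three-level}.
Hence every edge vector that is nonzero on $w$ vanishes on $v_{11}$.
This contradicts Lemma~\ref{lem:ridge}.

The tree is therefore a single AND of leaves, or an OR of such ANDs.
Take the leaf sets of the AND nodes as branches.
Two cuts that differ only in edges $f,f'$ of one branch belong to adjacent normals, and $c_f$ and $c_{f'}$ both equal the height of that ridge.
The identity $\sum_{f\in F_i}f=c_i\xi$ holds on the vertices of $Q$, which span $X$.
\end{proof}

The next lemma limits the number of triangles between two branches.

\begin{lemma}\label{lem:triangles}
Let $g\in F_i$, and suppose that $g$ spans triangular faces with distinct edges $h_1,\ldots,h_q$ of another branch $F_j$, where $q\ge2$.
Then $q=c_j=2$.
\end{lemma}
\begin{proof}
Choose $g'\in F_i\setminus\{g\}$.
Consider the cuts that use $g$ or $g'$, one of $h_1,\ldots,h_q$, and fixed edges of the other branches.
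Their normals form a face of $Q$ and span a flat on which $g,h_1,\ldots,h_q$ are coordinates.
Each $g-h_l$ is an edge vector, so the vector with all these coordinates equal to $1$ is elementary.
The vertices $\xi$ and $\xi-h_1$ take the values $q/c_j\ge1$ and $q/c_j-1\ge0$ on it.
By~\eqref{eq:three-level}, the second value is zero.
\end{proof}

\begin{lemma}\label{lem:cross}
If some branch at some vertex has height $2$, then $X\cong\ell_\infty^d$.
\end{lemma}
\begin{proof}
Let $c_1=2$ at the vertex $\xi$.
Suppose first that $r=1$.
Then $F=\{g_1,\ldots,g_d\}$, and the normals $v_1,\ldots,v_d$ with cuts $\{g_1\},\ldots,\{g_d\}$ form a basis.
They are pairwise adjacent with height $2$.
Every vertex $\eta$ has some $\eta(v_i)=\pm1$, so Lemma~\ref{lem:ridge}, applied to $\pm\eta$, gives $\eta(v_j)=\pm1$ for all $j$.
In these coordinates, vertices are sign vectors, and edge vectors have entries in $\{0,\pm2\}$.

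Take an edge vector $e$ with maximal support $A$.
The endpoints of an edge are not antipodal, so there is an index $l\notin A$.
For $j\in A$, Lemma~\ref{lem:ridge} gives an edge vector $e'$ that is nonzero at $j$ and $l$.
By maximality, $e'$ vanishes at some $i\in A$.
In the flat $\spn\{v_i,v_j,v_l\}$, the equations $e=e'=0$ define an elementary vector $\pm v_i\pm v_j\pm v_l$.
Up to sign, the vertices $\xi,\xi-g_i,\xi-g_j,\xi-g_l$ realize all sign patterns in these three coordinates.
They therefore take absolute values $3$ and $1$ on this vector, a contradiction.

Hence $r\ge2$.
Let $g\in F_1$ and $h\in F_j$ with $j\ne1$.
If they spanned a parallelogram, its vertex $\xi-g-h$ would take the value $1-2-c_j<-1$ on a normal whose cut contains both.
So they span a triangle.
By Lemma~\ref{lem:triangles}, every other branch has two edges and height $2$.
Exchanging the roles of the branches, $F_1$ also has two edges.

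Each branch $\{g,g'\}$ now satisfies $g+g'=2\xi$, so the neighbors $\xi-g$ and $\xi-g'$ are antipodal.
The neighbors of $\xi$ are thus $\pm\eta_1,\ldots,\pm\eta_{d-1}$, where $\xi,\eta_1,\ldots,\eta_{d-1}$ is a basis.
The polytope $P$ contains the cross-polytope on this basis and has the same tangent cones at $\xi$ and $-\xi$.
The intersection of these two cones is the cross-polytope, so $P$ equals it.
\end{proof}

\begin{lemma}\label{lem:height-one}
If all branches at all vertices have height $1$, then $X\cong B^d$ or $X\cong T^d$.
\end{lemma}
\begin{proof}
Suppose first that $P$ has no triangular face.
By (F4), $P=\sum_{i=0}^m[-g_i,g_i]$ with pairwise nonparallel $g_i$, and the edge vectors are $\pm2g_i$.
For $i\ne j$, (F1) gives an elementary $v$ with $g_i(v)\ne0$ and $g_j(v)\ne0$.
For generic $p$, the function $t\mapsto\|p+tv\|=\sum_l|g_l(p+tv)|$ has a separate breakpoint for each $l$ with $g_l(v)\ne0$, where its slope rises by $2|g_l(v)|$.
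By~\eqref{eq:three-level}, all slopes lie in $\{0,\pm\|v\|\}$.
Hence $|g_i(v)|=|g_j(v)|$, and all other generators vanish on $v$.
Every relation $\sum_l\lambda_lg_l=0$ therefore has $|\lambda_i|=|\lambda_j|$ for all $i,j$.
So the space of relations has dimension at most one, and it is nonzero by connectivity.
Thus $m=d$, and after changing signs, $\sum_lg_l=0$.
This gives $X\cong B^d$.

Now suppose that $\xi$ is a vertex of a triangular face.
For distinct edges at $\xi$, write $g\sim h$ if they span a triangular face.
Edges $g,g'$ in the same branch are unrelated.
Otherwise $g-g'$ is an edge vector, and the midpoint of two normals whose cuts differ only in $g,g'$ is elementary, although $\xi$ and $\xi-g$ take the values $1$ and $\frac12$ on it.
By Lemma~\ref{lem:triangles}, an edge is related to at most one edge of any other branch.

By Lemma~\ref{lem:branches}(i), each facet has exactly $d-1$ edges at each of its vertices.
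So each facet is a product of simplices by (F3), and two of its edges at $\xi$ are related exactly when they belong to the same factor.
Any set of edges from distinct branches lies in a common facet, because each branch has at least two edges.
On such a set, $\sim$ is transitive, and pairwise unrelated edges span a parallelepiped.

Let $g_1\sim h_1$, and let $g_2,h_2$ be any other edges of their respective branches.
We claim that $g_2\sim h_2$.
Let $v_{ij}$ be the normal whose cut uses $g_i,h_j$ and fixed edges of the other branches.
On the facet of $v_{22}$, the functions $1-\eta(v_{12})$ and $1-\eta(v_{21})$ are the coefficients of $g_1$ and $h_1$ in $\xi-\eta$.
They are barycentric coordinates in the same simplex factor, so their sum is at most $1$.
If $g_2,h_2$ spanned a parallelogram, then $\eta=-(\xi-g_2-h_2)$ would be a vertex with $\eta(v_{22})=1$ and $\eta(v_{12})=\eta(v_{21})=0$, and the sum would be $2$.
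This proves the claim.
With Lemma~\ref{lem:triangles}, it shows that two branches containing a related pair each have exactly two edges, which are matched by $\sim$.

Let $f$ be an edge of a third branch.
We have $g_1\not\sim h_2$.
If $f$ were related to neither, the vertex $\xi-g_1-h_2-f$ would take the value $-2$ on a normal whose cut contains all three.
So $f\sim g_1$, or $f\sim h_2\sim g_2$.
Thus all branches have two edges, and $r=d-1$.
We can label them $\{a_i,b_i\}$, for $1\le i\le d-1$, so that $a_i\sim a_j$ and $a_i\not\sim b_j$ whenever $i\ne j$.
Since $a_i+b_i=\xi$, the points
\[
    a_i=\xi-b_i,\qquad \xi-a_i,\qquad a_j-a_i=\xi-a_i-b_j
\]
are vertices.
The vectors $a_1,\ldots,a_{d-1},\xi$ form a basis.
Identify $X^*$ with the sum-zero vectors indexed by $0,\ldots,d$, through $a_i=\one_i-\one_0$ and $\xi=\one_d-\one_0$.
Then every root $\one_i-\one_j$, $i\ne j$, is a vertex of $P$.
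Every root is also an edge vector, except possibly $\pm(\one_d-\one_0)$.

It remains to exclude other vertices.
For $\varnothing\ne S\subsetneq\{0,\ldots,d\}$, the vector $\one_S$ is elementary provided that neither $S$ nor its complement is $\{0,d\}$.
Its norm is then $1$, since some root takes the value $1$ on it.
Taking singletons shows that every vertex $\eta$ has entries in $\{0,\pm1\}$.
If $\eta$ is not a root, its positive and negative supports have the same size, which is at least two.
By~\eqref{eq:three-level}, these supports must be $\{0,d\}$ and its complement.
Then $d=3$ and $\pm\eta=\xi-a_1-a_2$.
This point lies in the plane of the triangular face spanned by $a_1,a_2$ but outside that face, so it is not in $P$.
Hence $P$ is the root polytope, and $X\cong T^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Lemmas~\ref{lem:examples}, \ref{lem:sufficiency}, and~\ref{lem:necessity} give (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(b).
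We prove (b)$\Rightarrow$(a) by induction on $d$, the case $d=1$ being trivial.
If the edge vectors are connected, then (a) follows from the planar case treated after Lemma~\ref{lem:ridge} and from Lemmas~\ref{lem:cross} and~\ref{lem:height-one}.

Otherwise $X^*=W_1\oplus W_2$, with both summands nonzero and every edge vector in one of them.
For $u\in W_2^\perp$ and $w\in W_1^\perp$, all products $e(u)e(w)$ vanish.
Lemma~\ref{lem:exchange} with $p=0$ and the triangle inequality give $\|u+w\|=\|u\|+\|w\|$.
So $X$ is the $\ell_1$-sum of two smaller spaces.
Both have the three-level property by Lemma~\ref{lem:examples}, and the induction hypothesis applies.
\end{proof}

\section{Two-Facility Location}\label{sec:two-facilities}

We now work in the plane with the regular hexagonal norm, which is isometric to $T^2$ and to $B^2$.
Write
\[
    \xi_j(x)=x_1\cos\tfrac{j\pi}{3}+x_2\sin\tfrac{j\pi}{3}\quad(j\in\mathbb{Z}_6),
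    \qquad \|x\|=\max_j\xi_j(x).
\]

\begin{theorem}\label{thm:hexagon}
In the plane with the regular hexagonal norm, there is a deterministic SP $3$-approximation for three agents and two facilities.
It is invariant under exchanging one fixed pair of agents.
\end{theorem}

The mechanism opens one facility at the first report, which we take as the origin.
When the other two agents are close together, the second facility follows the one farther from the origin in the radial direction, and the one farther counterclockwise in the angular direction.
We first define the set of locations available to each of these agents, and then show that one point serves both as well as their sets allow.

\subsection{Menus in the Hexagonal Plane}\label{sec:menus}

The functionals satisfy $\xi_{j+3}=-\xi_j$ and $\xi_j=\xi_{j-1}+\xi_{j+1}$.
Each $x\ne0$ has a unique \emph{sector} $m\in\mathbb{Z}_6$ such that $s=\xi_{m+1}(x)\ge0$ and $t=\xi_{m-1}(x)>0$.
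Its norm is $r=s+t$, and
\begin{equation}\label{eq:sector}
    \bigl(\xi_m(x),\xi_{m+1}(x),\ldots,\xi_{m+5}(x)\bigr)=(r,\,s,\,-t,\,-r,\,-s,\,t).
\end{equation}
On the cone $K_m=\{\xi_m\ge0,\ \xi_{m+1}\ge0\}$, the norm equals $\max\{\xi_m,\xi_{m+1}\}$.
Let $u_j$ be the unit vector with $\xi_j(u_j)=\xi_{j+1}(u_j)=1$.
Then $u_{m-1},u_m,u_{m+1}\in K_m$.
Writing $\lambda_+=\max\{\lambda,0\}$, we have
\[
    \dist(x,\{\xi_j\ge h\})=(h-\xi_j(x))_+,
    \qquad
    \dist(x,c+K_m)=\max\{\xi_m(c-x),\,\xi_{m+1}(c-x),\,0\}.
\]
The first distance is attained by moving along $u_{j-1}$ or $u_j$, and the second by moving along $u_m$.

For $c\ne0$ in sector $m$, define the \emph{menu}
\[
    S(c)=(c+K_m)\cup\bigcup_{j=1}^6\bigl\{\xi_{m+j}\ge h_j\|c\|\bigr\},
    \qquad (h_1,\ldots,h_6)=(1,2,4,4,4,4).
\]
Set $S(0)=\R^2$.
The menu $S(c)$ contains $c$ and all points of norm at least $4\|c\|$, and it contains no point of norm less than $\|c\|$.
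Given a pair $b,c$, call $b$ \emph{active} if $\dist(b,S(c))<\|b\|$, and call $c$ active if $\dist(c,S(b))<\|c\|$.

\begin{lemma}\label{lem:common-point}
For all $b,c$, there is $y\in S(b)\cap S(c)$ such that $y$ is a nearest point of $S(c)$ to $b$ if $b$ is active, and a nearest point of $S(b)$ to $c$ if $c$ is active.
\end{lemma}
\begin{proof}
If neither is active, take any point of large norm.
If $c=0$, take $y=b$, and symmetrically if $b=0$.
Otherwise assume that $b$ is active, and rotate so that $c$ is in sector $0$.
Let $b$ be in sector $m$.
Denote the parameters in~\eqref{eq:sector} by $(r,s,t)$ for $b$ and by $(\rho,\sigma,\tau)$ for $c$.
The pieces of $S(c)$ are the cone $c+K_0$ and the half-planes $H_j=\{\xi_j\ge h_j\rho\}$, with indices modulo $6$.

We first show that $b$ has a nearest point of $S(c)$ in $b+K_m\subseteq S(b)$.
This proves the lemma when $c$ is not active.
The half-planes $H_{m-1},H_m,H_{m+1},H_{m+2}$ can be reached optimally along $u_{m-1}$, $u_m$, or $u_{m+1}$, which lie in $K_m$.
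The half-plane $H_{m+3}$ is farther than $r$ from $b$.
If $\dist(b,H_{m+4})=h_{m+4}\rho+s<r$, then $t>h_{m+4}\rho$.
Since $h_{j+1}\le2h_j$ for all $j$, this gives $\dist(b,H_{m+5})=(h_{m+5}\rho-t)_+<h_{m+4}\rho$.
So $H_{m+4}$ is never a nearest piece.
The cone $c+K_0$ is reached along $u_0$, which lies in $K_m$ for $m\in\{5,0,1\}$.
For $m=2$, its distance from $b$ is at least $\rho+s>(\rho-t)_+=\dist(b,H_1)$.
For $m\in\{3,4\}$, its distance is at least $r$.
This proves the assertion.

Now let both points be active.
Then $\rho-r\le\dist(b,S(c))<r$, so $\rho<2r$, and likewise $r<2\rho$.
The half-planes $H_3,\ldots,H_6$ are thus at distance at least $4\rho-r>r$ from $b$.
If $m=4$, the remaining pieces $c+K_0,H_1,H_2$ are at distances at least $r$, $\rho+r$, and $2\rho+s$, so $b$ is not active.
Hence $m\ne4$, and by exchanging the two points, $m\ne2$.
If $m=3$, the nearest piece must be $H_2$, so $2\rho-t<r$ and therefore $\rho<r$.
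Exchanging the points gives $r<\rho$, a contradiction.
After exchanging names if necessary, we have $m\in\{0,1\}$.

If $m=0$, define $y$ by $\xi_0(y)=\max\{r,\rho\}$ and $\xi_1(y)=\max\{s,\sigma\}$.
Then $y\in(b+K_0)\cap(c+K_0)$, and
\[
    \|y-b\|=\max\{\rho-r,\,\sigma-s,\,0\}=\dist(b,c+K_0).
\]
This is at most $\dist(b,H_1)=(\rho-s)_+$, while $\dist(b,H_2)=2\rho+t>r$.
So $y$ is a nearest point of $S(c)$ to $b$.
The same argument applies with $b$ and $c$ exchanged.

If $m=1$, define $y$ by $\xi_1(y)=\max\{r,\rho\}$ and $\xi_2(y)=s$.
Then $y\in H_1\cap(b+K_1)$.
We have $\|y-b\|=(\rho-r)_+$, which is optimal because every point of $S(c)$ has norm at least $\rho$.
Also $y-c\in K_1$, and $\rho-\sigma=\tau$ gives
\[
    \|y-c\|=\max\{r-\sigma,\,s+\tau\}=\dist(c,b+K_1).
\]
The piece $\{\xi_2\ge r\}$ of $S(b)$ is at distance $r+\tau\ge\|y-c\|$ from $c$.
The piece $\{\xi_3\ge2r\}$ is at distance $2r+\rho$, and the other pieces are at distance at least $4r-\rho>\rho$.
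Since $c$ is active, $y$ is a nearest point of $S(b)$ to $c$.
\end{proof}

\subsection{A Finite Approximation Ratio}\label{sec:hexagon-mechanism}

\begin{proof}[Proof of Theorem~\ref{thm:hexagon}]
For each unordered pair $\{b,c\}$, fix a point $y(b,c)$ as in Lemma~\ref{lem:common-point}.
Define
\[
    f(a,b,c)=\{a,\ a+y(b-a,c-a)\}.
\]
The first agent has zero cost when truthful.
To analyze the others, translate so that $a=0$.
Whatever the agent at $b$ reports, the second facility lies in $S(c)$, so she pays at least
\[
    U(b,c)=\min\{\|b\|,\,\dist(b,S(c))\}.
\]
By Lemma~\ref{lem:common-point}, she pays exactly this amount when truthful.
The same holds for the agent at $c$, so $f$ is SP.

Two of the three agents share a facility in any solution, so $\OPT_2\ge\min\{\|b\|,\|c\|,\|b-c\|\}$.
Since $c\in S(c)$, we have $U(b,c)\le\|b-c\|$.
Since $S(c)$ contains all points of norm at least $4\|c\|$, we also have
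\[
    U(b,c)\le\min\bigl\{\|b\|,\,(4\|c\|-\|b\|)_+\bigr\}\le2\|c\|.
\]
The social cost $U(b,c)+U(c,b)$ is therefore at most $\min\{3\|b\|,3\|c\|,2\|b-c\|\}\le3\OPT_2$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For one facility, strategyproofness costs nothing exactly in the $\ell_1$-sums of $\ell_\infty$ spaces, budget spaces, and tropical spaces.
In every other finite-dimensional normed space, a loss remains even with randomization and arbitrarily many agents.
For two facilities, the hexagonal plane shows that the impossibility known for $\ell_p^2$ with $1<p<\infty$ depends on the norm and not only on the dimension.

Our lower bound shows that the loss is positive for each norm outside the list, but it does not determine its size.
Our two-facility mechanism handles three agents only.
Does the hexagonal plane admit a finite ratio for four or more agents?
Do the tropical or budget spaces of higher dimension admit one for three agents?
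Lin's question about multiple facilities in $\ell_1^d$ and $\ell_\infty^d$ also remains open.

\end{document}
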